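\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\econd}[2]{\mathbb{E}\!\left[#1\;\middle\vert\;#2\right]}

\begin{document}
\title{\bf A backtracking bound and a short proof of transience for a self-interacting random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the walk in $\Z^3$ that leaves each vertex by a vertical simple random walk step the first time, and by a horizontal one every later time. Peres, Schapira and Sousi proved that it is transient. We give a short elementary proof, which also shows that its distance from the origin at time $t$ is at least $t^{1/2-o(1)}$. The main step bounds how far the walk can fall back towards the origin, using one test function and Doob's inequality.
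\newline
MSC 2010 \emph{subject classifications.} Primary 60K35.
\end{abstract}

\section{Introduction}

This note concerns a walk $W$ in $\Z^3$, started at the origin, whose next step depends on whether it has been at its current position before. From a new vertex it takes a \emph{vertical} step, uniform on $\{(0,0,\pm1)\}$. From a previously visited vertex it takes a \emph{horizontal} step, uniform on $\{(\pm1,0,0),(0,\pm1,0)\}$. Benjamini, Kozma and Schapira~\cite{BKS} conjectured that $W$ is transient, and Peres, Schapira and Sousi~\cite{PSS} proved it.

The walk is a driftless relative of the excited random walk of Benjamini and Wilson~\cite{BW}; such models are surveyed in~\cite{KZ}. It is also an example of a walk that chooses between two centered step distributions by an adapted rule. Peres, Popov and Sousi~\cite{PPS} showed that in $\R^3$ every such walk is transient, provided both distributions have invertible covariance matrices and a moment of order greater than two. Here both matrices are singular.

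More recently, Peres and Qin~\cite{PQ} proved transience when the two kinds of steps are interchanged, and Qin~\cite{Qin} proved it for several walks in which the two kinds of steps share a coordinate.

We give a new proof of the theorem of~\cite{PSS}, which comes with a rate of escape.

\begin{theorem}\label{thm:main}
Almost surely $\|W_t\|\to\infty$ as $t\to\infty$. Moreover, for every $\gamma\in(3/4,1)$, almost surely
\[
\|W_t\|\ge \sqrt t\,\exp\left(-(\log t)^\gamma\right)\quad\text{for all large } t.
\]
\end{theorem}

The idea of the proof is as follows. We measure the backtracking of the walk by
\begin{equation}\label{eq:D}
D_n=\max_{0\le s\le t\le n}\ \log\frac{1+\|W_s\|}{1+\|W_t\|}.
\end{equation}
By time $n$ the walk has reached distance about $\sqrt n$, so a return to the origin at that time would make $D_n$ of order $\log n$. We show that $\E{D_n}=O((\log n)^{3/4})$. To do so we use a function $f(w)$, close to $\log(1+\|w\|)$, such that $f(W_{3k})$ is a submartingale up to a small error. Its expected total drift up to time $n$ is $O(\log n)$, simply because $f$ grows logarithmically. On the other hand, a vertex that is visited at all is visited $O(\log n)$ times on average, and one of these visits produces a vertical step. This forces the expected total drift to be at least $c/\sqrt{\log n}$ times the variance of the martingale part. That variance is therefore $O((\log n)^{3/2})$, and Doob's inequality gives the bound on $D_n$. Section~\ref{sec:back} carries this out under two hypotheses on the walk, which are checked in Section~\ref{sec:proof}.

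The proof in~\cite{PSS}, the only earlier one we know, conditions on the horizontal path. It combines a multiscale dispersion estimate for martingales with estimates for the range of a planar bridge in many time windows, and these rest on deviation bounds for the planar range. It yields summable bounds on return probabilities, which our argument does not. In exchange, all we need to know about planar simple random walk $U$ is that $\pr{U_j=U_0}=O(1/j)$.

Our method is closest to that of Qin~\cite{Qin}, who obtains the escape rate $t^{1/2+o(1)}$ for other walks. Three of our ingredients appear there: a logarithmic test function with a crease rounded over an angle of order $(\log n)^{-1/2}$, together with the two-case lower bound on its drift (Qin traces such angular corrections to~\cite{PPS}); the comparison of first visits with all visits through the planar Green function; and, in a separate argument, the use of three-step increments. Qin builds a supermartingale along exits from successive cubes, and must then prove that the earlier trajectory is sparse at all relevant scales. The new point here is to make the comparison only once, from time $0$, where there is no earlier trajectory, and to extract a variance bound from it. No range estimate is then needed.

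{\bf Notation:} We write $A\lesssim B$, $B\gtrsim A$ or $A=O(B)$ when $|A|\le CB$ for a universal constant~$C$. The letters $c$ and $C$ denote positive universal constants, not always the same ones, and $\|\cdot\|$ is the Euclidean norm.

\section{A backtracking bound}\label{sec:back}

In this section the rule for choosing the kind of step is arbitrary. Thus $W_0=0$, the processes $W_t\in\Z^3$ and $I_t\in\{0,1\}$ are adapted to a filtration $(\F_t)$, and given $\F_t$ the increment $W_{t+1}-W_t$ is a uniform vertical step if $I_t=1$ and a uniform horizontal step if $I_t=0$. In particular $W$ is a martingale.

\begin{proposition}\label{prop:back}
Let $n\ge3$ and $L\ge\log n$. Assume that for all $t\ge 0$
\begin{equation}\label{eq:few}
\econd{I_t+I_{t+1}+I_{t+2}}{\F_t}\le \frac52,
\end{equation}
and that for all $w\in\Z^3$
\begin{equation}\label{eq:many}
\E{\sum_{t<3n}\1(W_t=w)}\le L\,\E{\sum_{t<3n}I_t\,\1(W_t=w)}.
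\end{equation}
Then the variable $D_n$ in~\eqref{eq:D} satisfies $\E{D_n}\lesssim L^{3/4}$.
\end{proposition}

We first introduce the test function. For $L\ge2$ and $w=(x,y,z)\in\R^3$ put $r=\sqrt{x^2+y^2}$, $q=z^2/16+L^4$ and
\[
a=\sqrt{r^2+q},\qquad b=\sqrt{r^2/L+q},\qquad f=\log(a+b).
\]
Since $1+\|w\|/4\le a+b\le 2L^2(1+\|w\|)$, we have
\begin{equation}\label{eq:log}
f(w)=\log(1+\|w\|)+O(\log L).
\end{equation}
The drift of $f$ will be expressed through the positive functions
\[
h=\frac{q}{ab}\left(\frac1{a^2}+\frac1{Lb^2}\right)\qquad\text{and}\qquad g=\frac{a}{Lb^3}.
\]

\begin{remark}
The model for $f$ is $\log(\|w\|+|z|)$, which is harmonic off the plane $z=0$ and has a convex crease along it. Horizontal steps push this function up away from the plane, and vertical steps push it up at the crease. The term $r^2/L$ rounds the crease, and $L^4$ removes the singularity at the origin. The factor $1/16$ lets the gain from horizontal steps outweigh any loss from vertical ones.
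\end{remark}

\begin{lemma}\label{lem:f}
The following hold on $\R^3$, with constants independent of $L\ge 2$.
\begin{itemize}
\item[\rm(i)] $f_{xx}+f_{yy}=h$ and $16f_{zz}\ge g-h$.
\item[\rm(ii)] $h+g/L\ge 1/(3\sqrt L\,a^2)$.
\item[\rm(iii)] If $\|w'-w\|\le3$, then $g(w')\lesssim g(w)$ and $\|\nabla f(w')\|\lesssim1/a(w)$, and the third order partial derivatives of $f$ at $w'$ are $O(1/(La(w)^2))$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
(i) From $r\,\partial_ra=a-q/a$ and $r\,\partial_rb=b-q/b$, and from $\partial_za=z/(16a)$ and $\partial_zb=z/(16b)$, we get
\[
rf_r=1-\frac q{ab}\qquad\text{and}\qquad 16f_z=\frac z{ab}.
\]
The first identity gives $f_{xx}+f_{yy}=r^{-1}\partial_r(rf_r)=h$ for $r>0$, and hence everywhere by continuity. The second gives
\[
16f_{zz}=\frac1{ab}\left(1-\frac{z^2}{16a^2}-\frac{z^2}{16b^2}\right)\ge\frac1{ab}\left(1-\frac q{a^2}-\frac q{b^2}\right).
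\]
Adding $h$ we obtain $16f_{zz}+h\ge (b^2-q+q/L)/(ab^3)=g$.

(ii) We use $b^2\le a^2/L+q$. If $q\ge a^2/L$, then $b^2\le2q$ and $h\ge q/(a^3b)\ge1/(\sqrt{2L}\,a^2)$. Otherwise $b^2\le2a^2/L$, and $g/L\ge1/(\sqrt{8L}\,a^2)$.

(iii) Each of $a$ and $b$ is the Euclidean norm of a $1$-Lipschitz affine map from $\R^3$ to $\R^4$, and the derivatives of order $j$ of the norm are homogeneous of degree $1-j$. As $b\le a$, the derivatives of order $j=1,2,3$ of $a+b$ are $O(b^{1-j})$. By the chain rule, $\|\nabla f\|\lesssim1/a$ and the third derivatives of $f$ are $O(b^{-3})$. Here $b^3\ge La^2$, because $b^2\ge a^2/L$ and $b\ge L^2$. Finally, $a$ and $b$ are $1$-Lipschitz and at least $1$, so each changes by a factor of at most $4$ between $w$ and $w'$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:back}]
The hypotheses persist when $L$ is increased, so we may assume that $L$ exceeds a large universal constant. Write $f_k,a_k,g_k,h_k$ for the values of $f,a,g,h$ at $W_{3k}$, and set
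\[
v_k=\econd{I_{3k}+I_{3k+1}+I_{3k+2}}{\F_{3k}},\qquad d_k=\econd{f_{k+1}-f_k}{\F_{3k}}.
\]
Since martingale increments are orthogonal, given $\F_{3k}$ the vector $W_{3k+3}-W_{3k}$ has mean zero and covariance matrix $\mathrm{diag}\big(\frac{3-v_k}2,\frac{3-v_k}2,v_k\big)$. Its length is at most $3$. Taylor's formula and Lemma~\ref{lem:f}(i),(iii) therefore give
\begin{equation}\label{eq:drift}
d_k\ \ge\ \frac{3-v_k}4\,h_k+\frac{v_k}{32}\,(g_k-h_k)-\frac C{La_k^2}\ \ge\ \frac{h_k+v_kg_k}{32}-\frac C{La_k^2},
\end{equation}
where the second inequality uses $v_k\le5/2$, which is~\eqref{eq:few}.

Our first aim is to bound the finite quantity
\[
Q=\E{\sum_{k<n}a_k^{-2}}.
\]
Multiply~\eqref{eq:many} by $g(w)$ and sum over $w$. Since $g(W_t)\lesssim g_{\lfloor t/3\rfloor}$ by Lemma~\ref{lem:f}(iii), we find
\[
\E{\sum_{k<n}g_k}\le\E{\sum_{t<3n}g(W_t)}\le L\,\E{\sum_{t<3n}I_t\,g(W_t)}\lesssim L\,\E{\sum_{k<n}v_kg_k}.
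\]
Together with Lemma~\ref{lem:f}(ii) this shows that
\[
\E{\sum_{k<n}(h_k+v_kg_k)}\gtrsim\E{\sum_{k<n}\left(h_k+\frac{g_k}L\right)}\gtrsim\frac Q{\sqrt L}.
\]
Now sum~\eqref{eq:drift} over $k<n$ and take expectations. Using~\eqref{eq:log} and $\|W_{3n}\|\le3n$, we get
\[
\frac{cQ}{\sqrt L}-\frac{CQ}L\le\E{f_n-f_0}\le \log(1+3n)+O(\log L)\lesssim L.
\]
As $L$ is large, it follows that $Q\lesssim L^{3/2}$.

Next consider the martingale $M_k=f_k-f_0-\sum_{j<k}d_j$. Lemma~\ref{lem:f}(iii) gives $|f_{k+1}-f_k|\lesssim1/a_k$, so by Doob's $L^2$ inequality
\[
\E{\max_{k\le n}M_k^2}\le4\,\E{M_n^2}\le4\sum_{k<n}\E{(f_{k+1}-f_k)^2}\lesssim Q.
\]
By~\eqref{eq:drift} we also have $d_k\ge-C/(La_k^2)$. Hence
\[
\E{\max_{j\le k\le n}(f_j-f_k)}\le2\,\E{\max_{k\le n}|M_k|}+\frac{CQ}L\lesssim\sqrt Q+\frac QL\lesssim L^{3/4}.
\]
This proves the proposition, because $\log(1+\|W_t\|)=f_{\lfloor t/3\rfloor}+O(\log L)$ by~\eqref{eq:log}.
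\end{proof}

\section{Proof of transience}\label{sec:proof}

We return to the walk of Theorem~\ref{thm:main}, for which
\[
\F_t=\sigma(W_0,\dots,W_t)\qquad\text{and}\qquad I_t=\1\big(W_t\notin\{W_0,\dots,W_{t-1}\}\big).
\]
We construct it from two independent i.i.d.\ sequences, one of vertical steps and one of horizontal steps, by always taking the first unused term of the appropriate sequence. The next two claims verify the hypotheses of Proposition~\ref{prop:back}. The first rests on the observation, also used in~\cite{PSS}, that a reversal ends a run of vertical steps.

\begin{claim}\label{cl:few}
The walk $W$ satisfies~\eqref{eq:few}.
\end{claim}

\begin{proof}[\bf Proof]
If $I_t=I_{t+1}=I_{t+2}=1$, then $W_{t+2}\ne W_t$, so the two steps following time $t$ are vertical and have the same sign. Given $\F_t$ this has probability at most $1/2$. In every other case $I_t+I_{t+1}+I_{t+2}\le2$.
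\end{proof}

\begin{claim}\label{cl:many}
There is a constant $C\ge1$ such that, for all $n\ge3$, the walk $W$ satisfies~\eqref{eq:many} with $L=C\log n$.
\end{claim}

\begin{proof}[\bf Proof]
Let $\tau$ be the time of the first visit to $w$. The right-hand side of~\eqref{eq:many} equals $L\,\pr{\tau<3n}$. Fix $s<3n$ and condition on $\tau=s$ and on $W_0,\dots,W_s$. The unused horizontal steps are still i.i.d., so their partial sums form a planar simple random walk $U$ started at $0$.

Suppose that $W_t=w$ with $s<t<3n$, and let $j$ be the number of horizontal steps made between times $s$ and $t$. Then $j<3n$ and $U_j=0$. The step following time $t$ is horizontal, so different such times $t$ give different values of $j$. Thus the conditional expected number of visits to $w$ before time $3n$ is at most
\[
1+\sum_{j<3n}\pr{U_j=0}\lesssim\log n,
\]
since $\pr{U_{2i}=0}=\big(4^{-i}\binom{2i}i\big)^2\lesssim1/(i+1)$ and $U_j\neq0$ for odd $j$.
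\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:back} and the two claims, $\E{D_n}\lesssim(\log n)^{3/4}$ for $n\ge3$. Fix $\beta\in(3/4,\gamma)$. Markov's inequality gives
\[
\pr{D_n>(\log n)^\beta}\lesssim(\log n)^{3/4-\beta},
\]
which is summable along $n=2^{2^k}$. Since $D_n$ is nondecreasing, the Borel--Cantelli lemma shows that almost surely $D_t\le(2\log t)^\beta$ for all large $t$.

Let $R_t=\max_{s\le t}\|W_s\|$. The process $\|W_t\|^2-t$ is a martingale. Stopping it when $\|W_t\|\ge\rho$ for the first time, or at time $n$ if that is earlier, gives $\pr{R_n<\rho}\le(\rho+1)^2/n$. For $\rho=\sqrt n/\log n$ this is summable along $n=2^k$. So almost surely $R_t\ge\sqrt{t/2}/\log t$ for all large $t$.

Combining the two bounds with the definition~\eqref{eq:D}, we conclude that almost surely, for all large $t$,
\[
1+\|W_t\|\ \ge\ R_t\,e^{-D_t}\ \ge\ \frac{\sqrt{t/2}}{\log t}\,\exp\left(-(2\log t)^\beta\right).
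\]
As $\beta<\gamma<1$, both assertions of the theorem follow.
\end{proof}

\end{document}
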